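\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\title{A short proof of the existence of $n$-harmonic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a closed Riemannian manifold $\N$ with $\pi_{n+k}(\N)\neq0$, for some $n\ge2$ and $k\ge0$, receives a non-constant $n$-harmonic map of class $C^{1,\alpha}$ from $S^n$. We rescale $p$-harmonic maps, $p\searrow n$, at the shortest distance over which they oscillate by a fixed small amount. Hole-filling then gives equicontinuity, and the limit is non-constant by construction. No small-energy regularity theorem for the approximating maps is needed.
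\end{abstract}

\maketitle

\begin{center}
\textbf{2020 Mathematics Subject Classification:} 58E20, 35J92, 49J35.\\
\textbf{Keywords}: $n$-harmonic maps, min-max, rescaling, hole-filling.
\end{center}

\section{Introduction}
Sacks and Uhlenbeck \cite{SU} found a non-constant harmonic $2$-sphere in every closed manifold whose universal cover is not contractible. They perturbed the energy so as to restore compactness, and rescaled the resulting critical points as the perturbation was removed. Their theorem has recently been carried over to higher dimensions by Di Matteo and Lamm \cite{DML} and by Martino, Mazowiecka and Schikorra \cite{MMS}. In both works the main effort goes into a small-energy regularity theorem that is uniform along the approximation. The aim of this note is to show that this step can be left out.

Let $(\N,h)$ be a smooth closed Riemannian manifold, isometrically embedded in $\R^N$, with second fundamental form $A$. For $p\ge2$, the $p$-energy of a map $u\in W^{1,p}(\M;\N)$ on a Riemannian manifold $\M$ is
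\[
D_p(u):=\tfrac1p\int_\M|\nabla u|^p .
\]
We call $u$ \emph{weakly $p$-harmonic} if it solves $-\Div(|\nabla u|^{p-2}\nabla u)=|\nabla u|^{p-2}A_u(\nabla u,\nabla u)$ in the sense of distributions.

\begin{theorem}[Existence of $n$-harmonic spheres]\label{th.existence}
Let $n\ge2$ and assume that $\pi_{n+k}(\N)\neq0$ for some integer $k\ge0$. Then there is a non-constant $n$-harmonic map $u:(S^n,g_{round})\to(\N,h)$ of class $C^{1,\alpha}$, for some $\alpha>0$.
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{DML}, where either $(\N,h)$ is homogeneous or $n=3$. For arbitrary targets and $n\ge3$ the statement is due to \cite{MMS}, so our contribution is the proof. We do not address the energy identity of \cite{DML}.

\subsection{Earlier approaches}
The approximating functionals in \cite{DML} are of double-phase type and depend on two parameters. Uniform $C^{1,\alpha}$-estimates for critical points of small energy are obtained there from Luckhaus' theory and a uniqueness theorem, combined with Hardy-BMO duality for homogeneous targets and with Cordes' condition for $n=3$.

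The work closest to ours is \cite{MMS}, whose approximation we share: min-max for $D_p$ with $p\searrow n$. Its authors start from the $C^{1,\alpha}$-regularity of the critical points, and prove uniform higher integrability under small energy by means of the Iwaniec-Sbordone stability theorem \cite{IS}. They then gain compactness from a fractional differentiability theorem for the $p$-Laplace system \cite{BDW}, whose constants have to be followed in $p$. Both proofs also need a lower energy bound that is uniform along the approximation. Both then distinguish whether or not the energy concentrates, and extract a bubble with a concentration function if it does.

\subsection{Our approach}
We select the scale by oscillation instead of energy. Fix once and for all $\rho>0$ so small that the nearest point projection $\Pi$ onto $\N$ is smooth on the $2\rho$-neighbourhood of $\N$, and
\begin{equation}\label{eq.rho}
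\rho\,|A_y(X,X)|\le\tfrac12|X|^2\qquad\text{for all }y\in\N,\ X\in T_y\N .
\end{equation}
In a conformal chart, a weakly $p$-harmonic map solves the Euclidean system
\begin{equation}\label{eq.EL}
-\Div\big(a|\nabla v|^{p-2}\nabla v\big)=a|\nabla v|^{p-2}A_v(\nabla v,\nabla v)
\end{equation}
for some weight $a$. Where $v$ oscillates by at most $\rho$, condition \eqref{eq.rho} allows us to absorb the right-hand side, and a single test function leads to the following estimate.

\begin{proposition}[Uniform H\"older estimate]\label{prop.holder}
There are $\beta\in(0,1)$ and $C_0$, depending only on $n$, with the following property. Let $p\in[n,n+1]$ and $1\le a\le2$, and let $v\in W^{1,p}(B_R(z);\N)$ be a continuous weak solution of \eqref{eq.EL} on $B_R(z)\subset\R^n$ with $\osc_{B_R(z)}v\le\rho$. Then
\[
|v(x)-v(y)|\le C_0\Big(\frac{|x-y|}{R}\Big)^{\beta}R^{1-\frac np}\norm{\nabla v}_{L^p(B_R(z))}\qquad\text{for all }x,y\in B_{R/2}(z).
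\]
\end{proposition}

The proof is Widman's classical hole-filling argument \cite{Wid,HW}; see also \cite[Proposition 3.2]{Mar} for $p=n$.

\subsection{Limiting analysis}
For $p>n$ the critical points are continuous, so the hypothesis of Proposition \ref{prop.holder} can be \emph{arranged}. We take a closest pair of points whose images are $\rho$ apart, and choose a conformal chart in which these points are $\pm e_1$. Minimality of the pair gives small oscillation at unit scale everywhere, and the pair itself keeps any uniform limit from being constant. This is a zeroth order version of the familiar rescaling at a maximum of the gradient \cite{Zal,Bro,SU}.

\begin{proposition}[Non-constant limit]\label{prop.limit}
Let $p_j\in(n,n+1]$ converge to $n$, and let $u_j\in W^{1,p_j}(S^n;\N)$ be non-constant weakly $p_j$-harmonic maps with $\int_{S^n}|\nabla u_j|^{p_j}\le\Lambda$. Then there are conformal maps $\sigma_j:\R^n\to S^n$ such that a subsequence of $u_j\circ\sigma_j$ converges locally uniformly to a non-constant weakly $n$-harmonic map $v:\R^n\to\N$ of finite $n$-energy.
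\end{proposition}

The proof is the same whether or not the sequence concentrates. Regularity of the gradient enters only afterwards, for the single map $v$ and without any estimate.

\subsection{Structure of the paper}
Section \ref{sec.preliminary} states the classical results that we quote and constructs the approximating maps. Propositions \ref{prop.holder} and \ref{prop.limit} are proved in Sections \ref{sec.regularity} and \ref{sec.limit}, and the latter ends with the proof of Theorem \ref{th.existence}. The Appendix is optional: it derives the quoted removable singularity theorem from Proposition \ref{prop.holder} and the regularity of continuous solutions.

\section{Preliminary}\label{sec.preliminary}
\subsection{Notation and classical results}
We write $B_r(x)$ for open balls of $\R^n$, $B_r:=B_r(0)$, and $\osc_Ev:=\sup_{x,y\in E}|v(x)-v(y)|$. By mollification, every bounded and compactly supported $W^{1,p}$-map is an admissible test function in our systems. For $p=n=\dim\M$, both the energy and the equation are conformally invariant. Besides textbook facts on Sobolev spaces, we quote three results.

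\begin{theorem}[Min-max principle; {\cite{Pal}, \cite[Theorems II.3.11 and II.4.2]{Str}}]\label{th.palais}
Let $X$ be a closed smooth submanifold of a Banach space, and let $E\in C^1(X)$ be non-negative and satisfy the Palais-Smale condition. Let $\Gamma$ be a non-empty set of continuous maps from a compact space to $X$. Assume that $\Phi_1\circ\gamma\in\Gamma$ for all $\gamma\in\Gamma$ and all homotopies $(\Phi_s:X\to X)_{s\in[0,1]}$ with $\Phi_0=\mathrm{id}$ and $E\circ\Phi_s\le E$. Then $\inf_{\gamma\in\Gamma}\max E\circ\gamma$ is a critical value of $E$.
\end{theorem}

\begin{theorem}[Continuous solutions; {\cite[Theorem 1.2]{FR}, see also \cite[Section 3]{HL}}]\label{th.continuous}
A continuous weakly $n$-harmonic map from an open subset of $\R^n$ to $\N$ is, near each point, of class $C^{1,\alpha}$ for some $\alpha>0$.
\end{theorem}

\begin{theorem}[Removable singularities; \cite{DF}]\label{th.removable}
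A weakly $n$-harmonic map $u\in C^1(B_1\setminus\{0\};\N)$ of finite $n$-energy extends to a weakly $n$-harmonic map on $B_1$, of class $C^{1,\alpha}$ near $0$ for some $\alpha>0$.
\end{theorem}

The statements in \cite{FR} and \cite{DF} assume small image and small energy respectively. Both assumptions hold after passing to a smaller ball.

\subsection{Variational theory for the approximating functionals}
The next lemma is Birkhoff's sweep-out construction; compare \cite[Section 2]{SU} and \cite[Section 2]{MMS}. We need no lower bound on the energy that is uniform in $p$.

\begin{lemma}\label{lemma.minmax}
If $\pi_{n+k}(\N)\neq0$, there is $\Lambda<\infty$ such that for each $p\in(n,n+1]$ there is a non-constant weakly $p$-harmonic map $u\in W^{1,p}(S^n;\N)$ with $\int_{S^n}|\nabla u|^p\le\Lambda$.
\end{lemma}

\begin{proof}
As $p>n$, the space $W^{1,p}(S^n;\R^N)$ embeds compactly in $C^0$. Its subset $X:=W^{1,p}(S^n;\N)$ is a closed smooth submanifold, on which $D_p$ is of class $C^1$. The tangent vectors at $u$ are the maps $P_u\varphi$ with $\varphi\in W^{1,p}(S^n;\R^N)$, where $P_y$ is the orthogonal projection onto $T_y\N$, and
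\[
D_p'(u)[P_u\varphi]=\int_{S^n}|\nabla u|^{p-2}\big(\nabla u\cdot\nabla\varphi-A_u(\nabla u,\nabla u)\cdot\varphi\big).
\]
In particular, critical points are weakly $p$-harmonic.

\emph{The Palais-Smale condition.} Up to a subsequence, a Palais-Smale sequence $(u_i)$ converges weakly and uniformly to some $u\in X$. The maps $P_{u_i}(u_i-u)$ are bounded in $W^{1,p}$, so convexity gives
\[
D_p(u_i)-D_p(u)\le\int_{S^n}|\nabla u_i|^{p-2}\nabla u_i\cdot\nabla(u_i-u)\le D_p'(u_i)[P_{u_i}(u_i-u)]+C\norm{u_i-u}_\infty\longrightarrow0 .
\]
By uniform convexity of $L^p$, the convergence is strong.

\emph{Sweep-outs.} Let $Q$ be the closed unit ball of $\R^k$, a point if $k=0$. The map $(t,x)\mapsto(t,\sqrt{1-|t|^2}\,x)$ identifies $S^{n+k}$ with the quotient of $Q\times S^n$ in which each sphere $\{t\}\times S^n$ with $|t|=1$ is collapsed to a point. Hence a continuous $\gamma:Q\to X$ for which $\gamma(t)$ is a constant map whenever $|t|=1$ induces a continuous map $F_\gamma:S^{n+k}\to\N$. Let $\Gamma$ be the set of those $\gamma$ for which $F_\gamma$ is not null-homotopic. A homotopy as in Theorem \ref{th.palais} sends constant maps to constant maps, so it preserves $\Gamma$. Set $c_p:=\inf_{\gamma\in\Gamma}\max D_p\circ\gamma$.

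By assumption, some smooth $F:S^{n+k}\to\N$ is not null-homotopic. Then $\gamma(t):=F(t,\sqrt{1-|t|^2}\;\cdot\,)$ defines an element of $\Gamma$, whence
\[
p\,c_p\le\Lambda:=\mathrm{Vol}(S^n)\,(1+\norm{\nabla F}_\infty)^{n+1}.
\]
If $c_p=0$, Morrey's inequality provides $\gamma\in\Gamma$ with $\osc_{S^n}\gamma(t)\le\rho$ for all $t$. For a fixed $x_0\in S^n$, the maps
\[
(t,x)\mapsto\Pi\big((1-s)\gamma(t)(x)+s\,\gamma(t)(x_0)\big),\qquad s\in[0,1],
\]
then deform $F_\gamma$ into a map that factors through the contractible set $Q$, a contradiction. So $c_p>0$, and the critical point given by Theorem \ref{th.palais} is not constant.
\end{proof}

\section{Uniform Regularity}\label{sec.regularity}

\begin{proof}[Proof of Proposition \ref{prop.holder}]
By scaling we may take $B_R(z)=B_1$. Let $x\in B_{1/2}$ and $s\le\frac14$, and let $m$ be the mean of $v$ on the annulus $T:=B_{2s}(x)\setminus B_s(x)$. Poincar\'e's inequality
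\[
\norm{v-m}_{L^p(T)}\le C_P\,s\,\norm{\nabla v}_{L^p(T)}
\]
holds with $C_P=C_P(n)\ge1$ for all $p\in[n,n+1]$. Indeed, after scaling to $s=1$ it follows from $\norm{v-m}_{L^{n+1}(T)}\le C(n)\norm{\nabla v}_{L^n(T)}$ and H\"older's inequality.

Let $\eta$ be the Lipschitz cut-off function that equals $1$ on $B_s(x)$, vanishes outside $B_{2s}(x)$ and has $|\nabla\eta|\le1/s$. Test \eqref{eq.EL} with $\eta(v-m)$. Since $|v-m|\le\rho$, by \eqref{eq.rho} the right-hand side contributes at most $\frac12\int\eta a|\nabla v|^p$, which we absorb. Therefore
\[
\frac12\int_{B_s(x)}|\nabla v|^p\le\frac2s\int_T|\nabla v|^{p-1}|v-m|\le2C_P\int_T|\nabla v|^p .
\]
Filling the hole, we find
\[
\int_{B_s(x)}|\nabla v|^p\le\theta\int_{B_{2s}(x)}|\nabla v|^p,\qquad\theta:=\frac{4C_P}{4C_P+1}.
\]
Define $\beta\in(0,1)$ by $2^{-(n+1)\beta}=\theta$. H\"older's inequality and iteration give
\[
\norm{\nabla v}_{L^n(B_s(x))}\le C(n)\norm{\nabla v}_{L^p(B_s(x))}\le C(n)(4s)^\beta\norm{\nabla v}_{L^p(B_1)}\qquad\text{for }x\in B_{1/2},\ s\le\tfrac12 .
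\]
The claim follows from Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mor}.
\end{proof}

\section{Construction of the $n$-harmonic sphere}\label{sec.limit}
Let $\sigma:\R^n\to S^n$ be the inverse stereographic projection. Its conformal factor is $2/(1+|x|^2)$. Thus $\sigma$ is $2$-Lipschitz, and for $0<\lambda\le1$ the points $\sigma(\pm\lambda e_1)$ are at geodesic distance $4\arctan\lambda$.

\subsection{Rescaling and passage to the limit}
\begin{proof}[Proof of Proposition \ref{prop.limit}]
\emph{Step 1: choice of the charts.} We have $\osc_{S^n}u_j>\rho$. Otherwise, testing the equation with $u_j-u_j(x_0)$ for some $x_0\in S^n$ and using \eqref{eq.rho} would give $\int|\nabla u_j|^{p_j}\le\frac12\int|\nabla u_j|^{p_j}$, and $u_j$ would be constant. As $u_j$ is continuous, the minimum
\[
r_j:=\min\big\{\mathrm{dist}_{S^n}(x,y)\ :\ |u_j(x)-u_j(y)|\ge\rho\big\}
\]
exists and lies in $(0,\pi]$. Write $r_j=4\arctan\lambda_j$ with $\lambda_j\in(0,1]$, and note that $r_j\ge\pi\lambda_j>2\lambda_j$. Choose $O_j\in O(n+1)$ such that $\sigma_j(x):=O_j\sigma(\lambda_jx)$ sends $\pm e_1$ to a minimizing pair. Then the maps $v_j:=u_j\circ\sigma_j$ satisfy
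\begin{equation}\label{eq.normalisation}
|v_j(e_1)-v_j(-e_1)|\ge\rho\qquad\text{and}\qquad\osc_{B_{1/2}(z)}v_j\le\rho\quad\text{for all }z\in\R^n,
\end{equation}
the latter because $\sigma_j(B_{1/2}(z))$ has diameter at most $2\lambda_j<r_j$.

Pulling back by $\sigma_j$ introduces the weight $\big(2\lambda_j/(1+\lambda_j^2|x|^2)\big)^{n-p_j}$ in the energy and in the equation. Dropping a constant factor, we see that $v_j$ solves \eqref{eq.EL} with exponent $p_j$ and weight
\[
a_j(x):=(1+\lambda_j^2|x|^2)^{p_j-n}.
\]
Here $a_j\ge1$, and $a_j\to1$ locally uniformly because $\lambda_j\le1$. The densities $f_j:=a_j|\nabla v_j|^{p_j}$ satisfy
\begin{equation}\label{eq.energy}
\int_{\R^n}f_j=(2\lambda_j)^{p_j-n}\int_{S^n}|\nabla u_j|^{p_j}\le2\Lambda\qquad\text{and}\qquad|\nabla v_j|^n\le f_j+(p_j-n),
\end{equation}
the latter by Young's inequality.

\smallskip
\emph{Step 2: uniform convergence.} By \eqref{eq.normalisation} and \eqref{eq.energy}, Proposition \ref{prop.holder} bounds $v_j$ in $C^{0,\beta}(B_{1/4}(z))$ for each $z$ and all large $j$. A subsequence therefore converges to a continuous map $v:\R^n\to\N$, locally uniformly and weakly in $W^{1,n}_{loc}$. By \eqref{eq.energy} we have $\int_{\R^n}|\nabla v|^n\le2\Lambda$, and by \eqref{eq.normalisation} we have $v(e_1)\neq v(-e_1)$.

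\smallskip
\emph{Step 3: the limit equation.} We repeat the convexity argument used for the Palais-Smale condition. Fix $0\le\eta\in C_c^\infty(\R^n)$ and a smooth map $w:\R^n\to\R^N$. For large $j$ we have $a_j|\nabla v_j|^{p_j-1}\le2+f_j$ on $\spt\eta$. Using convexity, and then testing \eqref{eq.EL} with $\eta(v_j-w)$, we obtain
\[
\int\eta f_j-\int\eta a_j|\nabla w|^{p_j}\le p_j\int\eta a_j|\nabla v_j|^{p_j-2}\nabla v_j\cdot\nabla(v_j-w)\le C\sup_{\spt\eta}|v_j-w|,
\]
with $C$ independent of $j$ and $w$. Let first $j\to\infty$, and then let $w$ run through mollifications of $v$. These converge to $v$ locally uniformly and in $W^{1,n}_{loc}$, so
\begin{equation}\label{eq.limsup}
\limsup_{j\to\infty}\int\eta f_j\le\int\eta|\nabla v|^n .
\end{equation}
By \eqref{eq.energy} the same holds with $|\nabla v_j|^n$ in place of $f_j$. Uniform convexity of $L^n(\eta\,dx)$ now shows that $\nabla v_j\to\nabla v$ in $L^n_{loc}$, hence almost everywhere along a subsequence. Then $f_j\to|\nabla v|^n$ almost everywhere, and also in $L^1_{loc}$ by \eqref{eq.limsup} and the lemmas of Fatou and Scheff\'e. For a fixed smooth test function, the integrands in the weak form of \eqref{eq.EL} converge almost everywhere and are bounded by $C(1+f_j)$. By Vitali's theorem we may pass to the limit, and $v$ is weakly $n$-harmonic.
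\end{proof}

\subsection{Main existence result}
\begin{proof}[Proof of Theorem \ref{th.existence}]
Lemma \ref{lemma.minmax} and Proposition \ref{prop.limit} give a continuous, non-constant, weakly $n$-harmonic map $v:\R^n\to\N$ of finite energy. It is locally of class $C^{1,\alpha}$ by Theorem \ref{th.continuous}. By conformal invariance, $u:=v\circ\sigma^{-1}$ is $n$-harmonic with finite energy on the sphere minus a point. Theorem \ref{th.removable}, applied in a stereographic chart centred at that point, extends $u$ to $S^n$. By compactness, one exponent $\alpha>0$ works on the whole sphere.
\end{proof}

\appendix
\section{}
To show that no substantial work is concealed in Theorem \ref{th.removable}, we derive it from Proposition \ref{prop.holder} and Theorem \ref{th.continuous}. The scheme, a Pohozaev identity followed by comparison with a radial map, is that of \cite[Theorem 3.6]{SU}. Step 1 is a variant of the usual device of weighting by the distance to the boundary, see \cite{Sch}.

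\begin{proof}[Proof of Theorem \ref{th.removable}]
The map $w(t,\omega):=u(e^{-t}\omega)$ is weakly $n$-harmonic on the cylinder $(0,\infty)\times S^{n-1}$. Put
\[
I(t):=\int_{\{t\}\times S^{n-1}}|\nabla w|^n,\qquad E(T):=\int_T^\infty I(t)\,dt<\infty .
\]

\emph{Step 1: oscillation.} Let $B$ be a ball with closure in $B_1\setminus\{0\}$ such that $\varepsilon:=8C_0\norm{\nabla u}_{L^n(B)}<\rho$, and let $d(x):=\mathrm{dist}(x,\partial B)$. As $u$ is uniformly continuous on $B$, the function
\[
M(\tau):=\sup_{x\in B}\ \osc_{B_{\tau d(x)}(x)}u,\qquad 0<\tau\le\tfrac12,
\]
is continuous and tends to $0$ with $\tau$. Suppose that $M(\tau)\le\rho$, and let $x\in B$ and $s:=\tau d(x)$. Every $y\in B_s(x)$ has $\tau d(y)\ge s/2$, so Proposition \ref{prop.holder} gives $\osc_{B_{s/4}(y)}u\le\varepsilon/8$. Cutting segments in $B_s(x)$ into eight equal pieces, we get $M(\tau)\le\varepsilon<\rho$. Hence $M$ never reaches $\rho$, and $M(\frac12)\le\varepsilon$. In particular, $u$ oscillates by at most $\varepsilon$ on the ball concentric with $B$ of half the radius. We apply this to $B=B_{|z|/2}(z)$, and cover each annulus $\{e^{-t-1}\le|z|\le e^{-t}\}$ by a fixed number of balls $B_{|z|/4}(z)$. This yields
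\begin{equation}\label{eq.osc}
\osc_{[t,t+1]\times S^{n-1}}w\le C\,E(t-1)^{1/n}\qquad\text{for large }t.
\end{equation}

\emph{Step 2: Pohozaev identity.} For $\zeta\in C^\infty_c(0,\infty)$ and small $|s|$, let $w_s(t,\omega):=w(t+s\zeta(t),\omega)$. As $w\in C^1$, we have $|w_s-w|\le C|s|$. Both maps take values in $\N$, so the component of $w_s-w$ normal to $\N$ at $w$ is $O(s^2)$. Convexity and the equation give
\[
D_n(w_s)-D_n(w)\ge\int|\nabla w|^{n-2}A_w(\nabla w,\nabla w)\cdot(w_s-w)\ge-Cs^2 .
\]
A change of variables shows that the left-hand side is differentiable at $s=0$, with derivative $\int\zeta'\big(|\nabla w|^{n-2}|\partial_tw|^2-\frac1n|\nabla w|^n\big)$. This derivative must vanish for every $\zeta$. So the integral of the bracket over $\{t\}\times S^{n-1}$ does not depend on $t$, and it is zero because it is integrable in $t$:
\begin{equation}\label{eq.pohozaev}
\int_{\{t\}\times S^{n-1}}|\nabla w|^{n-2}|\partial_tw|^2=\tfrac1n I(t).
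\end{equation}

\emph{Step 3: decay.} Let $\bar w(t)$ be the mean of $w(t,\cdot)$. The inequalities of H\"older and Jensen give $\int_{\{t\}\times S^{n-1}}|\nabla w|^{n-2}|\bar w'|^2\le I(t)$. By \eqref{eq.pohozaev} and the Cauchy-Schwarz inequality,
\[
\int_{\{t\}\times S^{n-1}}|\nabla w|^{n-2}\nabla w\cdot\nabla(w-\bar w)\ge\big(1-n^{-1/2}\big)I(t)\ge\tfrac14I(t).
\]
For large $T$, \eqref{eq.osc} gives $|w-\bar w|\le\rho/4$ on $\{t\ge T\}$. Test the equation with $\zeta(t)(w-\bar w)$, where $\zeta\ge0$ is Lipschitz with compact support in $[T,\infty)$. By \eqref{eq.rho} and Poincar\'e's inequality on $S^{n-1}$,
\[
\big(\tfrac14-\tfrac18\big)\int\zeta I\,dt\le\int|\zeta'|\,|\nabla w|^{n-1}|w-\bar w|\le C\int|\zeta'|\,I\,dt .
\]
Let $\zeta$ rise linearly from $0$ to $1$ on $[T,T+1]$, equal $1$ on $[T+1,T']$, and fall to $0$ on $[T',T'+1]$. Sending $T'\to\infty$ gives $E(T+1)\le C\big(E(T)-E(T+1)\big)$, so $E$ decays exponentially. Summing \eqref{eq.osc}, we see that $u$ extends continuously to $0$.

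Finally, the extension lies in $W^{1,n}(B_1)$ and solves the equation across the origin. Indeed, cutting off a test function inside $B_r$ causes an error of at most $C\norm{\nabla u}_{L^n(B_r)}^{n-1}$, which tends to $0$ with $r$. Theorem \ref{th.continuous} concludes the proof.
\end{proof}

\end{document}
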